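\documentclass[leqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\Lor}{\mathsf{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Classification of Decay Rates and a Sharp Log-Normal Gap for the Relativistic Vlasov-Maxwell System}
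\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth solutions of the multispecies relativistic Vlasov-Maxwell system with compactly supported data of any size, assuming that the field felt by the particles is $O(t^{-\sigma})$ for some $\sigma>5/3$. This holds for all small data. Mattingly, Pankavich, and Ben-Artzi recently exhibited, for each $m\in\N_0$, a small solution whose field decays like $t^{-m-2}$. We show that inside the light cone every solution either has exactly one of these rates or is bounded by $\exp(-(1-o(1))\ln^2(t)/2D)$, where $D$ is the largest limiting relative rapidity of two particles. In the first case we characterize $m$ by the scattering state and find the exact rates of all spatial derivatives and of scattering. The bound in the second case is optimal: for every $D>0$ it is attained by arbitrarily small data. We also realize every smooth, compactly supported scattering state with vanishing limiting charge density by compactly supported data, and prove that a field which decays faster than every power of $t$ in the whole space is identically zero.
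\end{abstract}

\maketitle

\section{Introduction}

A hot, rarefied, ionized gas in which collisions can be ignored is described by one phase space density for each of its $N$ species. Let the species $\alpha$ have charge $e_\alpha\neq0$, mass $m_\alpha>0$, and density $f^\alpha(t,x,p)\geq0$, where $x,p\in\R^3$ are position and momentum. With the speed of light equal to one, its velocity is $v_\alpha(p)=p/\sqrt{m_\alpha^2+|p|^2}$, and the plasma obeys the relativistic Vlasov-Maxwell system
\begin{equation}\tag{RVM}\label{RVM}
\left\{\begin{aligned}
&\partial_tf^\alpha+v_\alpha\cdot\nabla_xf^\alpha+e_\alpha(E+v_\alpha\times B)\cdot\nabla_pf^\alpha=0,\\
&(\rho,j)=4\pi\sum_{\alpha=1}^N e_\alpha\int(1,v_\alpha)f^\alpha\,dp,\\
&\partial_tE-\nabla\times B=-j,\quad \nabla\cdot E=\rho,\quad \partial_tB+\nabla\times E=0,\quad\nabla\cdot B=0.
\end{aligned}\right.
\end{equation}
We abbreviate $F=(E,B)$ and $J=(\rho,j)$. Solutions will be $C^\infty$ and defined on an interval $[t_0,\infty)$, and the $f^\alpha$ will not all vanish. A solution has \emph{compactly supported data} if every $f^\alpha(t_0)$ and $F(t_0)$ have compact support. By Gauss' law, the total charge is then zero.

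Small data launch global solutions whose densities are $O(t^{-3})$ and whose fields are $O(t^{-2})$ well inside the light cone. This was proved by Glassey and Strauss \cite{GS} and extended in \cite{BigorgneRVM,GSch,Wang,WY}. Such solutions scatter along logarithmically modified trajectories \cite{Bigorgne,Breton,PBA}, the modification is absent exactly when the limiting charge density vanishes \cite{Breton2,PBA}, and a scattering map was built in \cite{BigorgneScattering}. For large data with one species, global regularity has been announced in \cite{OpenAI}. To our knowledge, decay for general large data is open.

For the Vlasov-Poisson system, Pankavich \cite{Pankavich}, using a result of Schaeffer \cite{Schaeffer}, found the leading behavior of all solutions whose field is $O(t^{-\sigma})$ with $\sigma>5/3$. A scattering map appears in \cite{Flynn} and higher order expansions in \cite{BVR,ST}. Mattingly, Pankavich, and Ben-Artzi showed that cancellation between opposite charges produces every integer rate $t^{-m-2}$, first for Vlasov-Poisson \cite{MPB1} and then for small solutions of \eqref{RVM} \cite{MPB}.

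The paper \cite{MPB} is our starting point. It provides examples and a sufficient condition for fast decay. It does not determine the rate of a given solution, or say whether other rates exist, or what happens when the cancellation holds to all orders. We answer these questions. One might expect cancellation to all orders to extinguish the field. This is false. A new rate $\exp(-\ln^2(t)/2D)$ appears, and nothing lies between it and the integer powers.

\subsection{Notation and Approach}
We write $A(t)\lesssim B(t)$ if $A(t)\le CB(t)$ for large $t$, and $A\sim B$ if $A\lesssim B\lesssim A$. An exponent $\sigma+$ means that the bound holds with $\sigma+\varepsilon$ for every $\varepsilon>0$. We fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$.

It is convenient to use the velocity $q=v_\alpha(p)$ as a variable. For a function $w(t,x,q)$ put $w^\sharp(t,y,q)=w(t,y+tq,q)$, so that $\zeta=(y,q)$ labels a straight line. Let
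\[
u^\alpha(t,x,q)=m_\alpha^3(1-|q|^2)^{-5/2}f^\alpha(t,x,v_\alpha^{-1}(q)),\qquad h^\alpha=(u^\alpha)^\sharp,\qquad u=\sum_\alpha e_\alpha u^\alpha,\qquad h=u^\sharp .
\]
Then $J=4\pi\int(1,q)u\,dq$. Up to a smooth positive factor and a change of variables, $h^\alpha$ is the translated distribution $f^\alpha(t,x+tv_\alpha(p),p)$. With $S=\partial_t+q\cdot\nabla_x$ and
\[
\Lor(q)F=\sqrt{1-|q|^2}\,(\mathrm{Id}-q\otimes q)(E+q\times B),
\]
the Vlasov equation is the case $G=F$ of
\begin{equation}\label{VG}
Su^\alpha+\frac{e_\alpha}{m_\alpha}\nabla_q\cdot\big(u^\alpha\,\Lor(q)G\big)=0 .
\end{equation}

A \emph{scattering state} is a family of nonnegative functions $h^\alpha_\infty\in C_c^\infty(\R^3\times\{|q|<1\})$, not all zero. Put $h_\infty=\sum_\alpha e_\alpha h^\alpha_\infty$, $u^\free(t,x,q)=h_\infty(x-tq,q)$, and $J^\free=4\pi\int(1,q)u^\free dq$. Following \cite{MPB}, define for multi-indices $\beta$ and $\ell\in\N_0$
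\begin{equation}\label{Jl}
\mcA_\beta(q)=\int(-y)^\beta h_\infty(y,q)\,dy,\qquad
J_\ell(q)=(\rho_\ell,j_\ell)(q)=4\pi\sum_{|\beta|=\ell}\frac1{\beta!}\partial_q^\beta\big[(1,q)\mcA_\beta(q)\big].
\end{equation}
The \emph{order} of the state is $\inf\{\ell:J_\ell\not\equiv0\}\in\N_0\cup\{\infty\}$.

For $0<\gamma<1$ let $\Omega=\{(t,x):t>0,\ |x|\le\gamma t\}$. For $G(t,x)$ on $\Omega$ and for $w(t,y,q)$, set
\[
|G(t)|_k=\max_{|\beta|\le k}t^{|\beta|}\sup_{|x|\le\gamma t}|\partial_{t,x}^\beta G(t,x)|,\qquad
|w(t)|_k=\max_{i+|\beta|\le k}t^i\|\partial_t^i\partial_{y,q}^\beta w(t)\|_\infty .
\]
A function of either kind is $\mcO(t^{-\sigma})$ if these norms are $\lesssim t^{-\sigma}$ for \emph{every} $k$. The retarded field of $J$ is
\begin{equation}\label{ret}
\mcR J(t,x)=\frac1{4\pi}\int\big(-\nabla\rho-\partial_tj,\ \nabla\times j\big)(t-|z|,x-z)\,\frac{dz}{|z|},
\end{equation}
and the advanced field $\mcR_+J$ has $t+|z|$ in place of $t-|z|$. The profiles $F_\ell=(E_\ell,B_\ell)$ are defined by $t^{-\ell-2}F_\ell(x/t)=\mcR[t^{-\ell-3}J_\ell(x/t)]$ in $\Omega$.

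In place of smallness we use the analogue of the hypothesis of \cite{Pankavich}:
\begin{equation}\tag{A}\label{A}
\mcK_0(t):=\sup\Big\{|F(t,x)|:(x,p)\in\bigcup_\alpha\supp f^\alpha(t)\Big\}\lesssim t^{-\sigma}\qquad\text{for some }\sigma>\tfrac53 .
\end{equation}
Under \eqref{A} the force is integrable in time. The velocities of the characteristics in the supports therefore converge uniformly, and their limits form a compact set $\Sigma\subset\{|q|<1\}$. We let $D$ be the diameter of $\Sigma$ for the hyperbolic distance, or relative rapidity,
\[
\cosh\dist(q,q')=\frac{1-q\cdot q'}{\sqrt{(1-|q|^2)(1-|q'|^2)}} .
\]

Our approach rests on an exact formula for $F-\mcR J^\free$ in terms of the particle accelerations (Lemma \ref{dipole}). It gains a factor $t^{-1}\ln t$ and loses no derivatives. At infinite order $J^\free$ vanishes, and the field is generated only by the response of the plasma to earlier radiation. A signal which crosses the expanding plasma arrives at a proper time up to $e^D$ times that of its emission. This suggests the law $\Xi(\tau)\approx\tau^{-1}\Xi(e^{-D}\tau)$ for the size of the field. Log-normal asymptotics are classical for equations with proportional delay \cite{KM,Mahler}. The main difficulty is the lower bound, because successive reflections of a vector field might cancel. We exclude this by finding a sequence of moments of the force which obeys a scalar recursion with positive coefficients, up to exponentially small errors.

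\subsection{Previous Results}
\subsubsection{Small Data Solutions}
\begin{theorem}[\cite{GS}]\label{TGS}
For every $L>0$ there is $\epsilon_0>0$ with the following property. Data at $t=0$ which satisfy the constraints, are supported in $|x|,|p|\le L$, and obey $\sum_\alpha\|f^\alpha(0)\|_{C^1}+\|F(0)\|_{C^2}\le\epsilon_0$ launch a unique global solution. Its momenta are bounded, and $|F(t,x)|\le C\epsilon_0(1+t)^{-1}(t-|x|+2L)^{-1}$ for $|x|\le t+L$.
\end{theorem}
These solutions satisfy \eqref{A} with $\sigma=2$, as do the large, nearly neutral solutions of \cite{GSch}.

\subsubsection{Faster Decay}
In our notation, the main conclusions of \cite[Theorems 1.5 and 1.6]{MPB} are as follows. We quote them for comparison only.
\begin{theorem}[\cite{MPB}]\label{TMPB}
For every $m\in\N_0$ there is a small solution of class $C^{m+9}$ whose densities are of size $t^{-m-3}$ and whose fields are of size $t^{-m-2}$. If $m\ge1$ and a small, sufficiently smooth solution has $\mcA_\beta\equiv0$ for all $|\beta|<m$, then $t^{m+3}J$ and $t^{m+2}F$ approach functions of $x/t$ at the rate $t^{-1}$, and $\|h^\alpha(t)-h^\alpha_\infty\|_\infty\lesssim t^{-m}$.
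\end{theorem}

\subsection{Main Results}
The first theorem lists the possible rates.

\begin{theorem}\label{T1}
Consider a solution of \eqref{RVM} with compactly supported data, of any size, which satisfies \eqref{A}. Fix $\gamma$ with $\max_{q\in\Sigma}|q|<\gamma<1$. The limit $\mcA_0=\lim_{t\to\infty}\int h\,dy$ exists in $C_c^\infty$. If $\mcA_0\not\equiv0$, put $m=0$. Otherwise the $h^\alpha(t)$ converge to a scattering state, and we let $m\ge1$ be its order.
\begin{enumerate}[(a)]
\item If $m<\infty$, then in $\Omega$
\begin{equation}\label{profiles}
J=t^{-m-3}J_m(x/t)+\mcO(t^{-m-4}),\qquad F=t^{-m-2}F_m(x/t)+\mcO(t^{-m-3}),
\end{equation}
with a loss of $t^{0+}$ in the remainders if $m=0$. For every $k\in\N_0$,
\[
\|\nabla_x^kj(t)\|_\infty\sim t^{-m-3-k},\qquad\sup_{|x|\le\gamma t}|\nabla_x^kE(t,x)|\sim t^{-m-2-k}.
\]
The first relation holds for $\rho$ if and only if $\rho_m\not\equiv0$. The second holds for $B$ if and only if $\nabla\times j_m\not\equiv0$.
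\item If $1\le m<\infty$, then $\max_\alpha\|h^\alpha(t)-h^\alpha_\infty\|_{C^k}\sim t^{-m}$ for every $k\in\N_0$.
\item If $m=\infty$, then $J^\free\equiv0$, $D>0$, and for every $k\in\N_0$
\[
|F(t)|_k+|J(t)|_k+\max_\alpha\|h^\alpha(t)-h^\alpha_\infty\|_{C^k}\le\exp\Big(-(1-o(1))\frac{\ln^2t}{2D}\Big).
\]
\end{enumerate}
\end{theorem}

Thus rates such as $t^{-7/2}$, $t^{-3}\ln t$, or $\exp(-\ln^{3/2}t)$ never occur. The next theorem shows that (c) is optimal, including its constant.

\begin{theorem}\label{T2}
Suppose that charges of both signs are present, and let $D>0$. There is a solution as in Theorem \ref{T1}, with $m=\infty$ and with $\Sigma$ of diameter $D$, such that
\[
\lim_{t\to\infty}\frac{\ln\sup_{s\ge t}|F(s)|_0}{\ln^2t}=\lim_{t\to\infty}\frac{\ln\sup_{s\ge t}\|J(s)\|_\infty}{\ln^2t}=-\frac1{2D}.
\]
Its data can be taken with support in a ball depending only on $D$ and the masses, and arbitrarily small in any prescribed $C^k$ norm.
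\end{theorem}

Every state allowed by Theorem \ref{T1} occurs.

\begin{theorem}\label{T3}
Let $(h^\alpha_\infty)$ be a scattering state of order $m\ge1$, of any size. There is $T$ such that the following hold for $0<\epsilon\le1$.
\begin{enumerate}[(a)]
\item There is a solution on $[T,\infty)$ with compactly supported data which satisfies \eqref{A} and has scattering state $(\epsilon h^\alpha_\infty)$. Its data are supported in a fixed ball and are $O(\epsilon)$ in every $C^k$.
\item If $m<\infty$, there is also a solution on $[T,\infty)$ with this state, whose field need not have compact support, such that $\|\nabla_x^kF(t)\|_{L^\infty(\R^3)}\sim t^{-m-2-k}$ for all $k$. It satisfies the conclusions (a) and (b) of Theorem \ref{T1}, with $F_m$ defined through $\mcR_+$.
\end{enumerate}
\end{theorem}

Finally, the log-normal regime depends on outgoing radiation, and it has no counterpart in the whole space.

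\begin{theorem}\label{T4}
If a solution with compactly supported data, of any size, satisfies $\|F(t)\|_{L^\infty(\R^3)}\lesssim t^{-n}$ for every $n$, then $F$ and $J$ vanish for all $t\ge t_0$. The same is true of any solution as in Theorem \ref{T1} with $m=\infty$ and $\liminf_{t\to\infty}\|F(t)\|_{L^2(\R^3)}=0$.
\end{theorem}

\begin{remark}
If both signs of charge are present, every smooth function with compact support in $\R^3\times\{|q|<1\}$ is the $h_\infty$ of some state. Take $h_\infty=\partial_{y_1}^m\phi(y)\psi(q)$, with $\int\phi=1$ and $\psi$ not radial. Its order is $m$, and $J_m=4\pi\partial_{q_1}^m[(1,q)\psi]$ has $\rho_m\not\equiv0$ and $\nabla\times j_m\not\equiv0$. For $m\ge1$, Theorem \ref{T3} then gives examples as in Theorem \ref{TMPB} which, after a time translation, lie in the class of Theorem \ref{TGS}. The moment condition of Theorem \ref{TMPB} is not necessary. For instance, $h_\infty=(\partial_{y_1}\partial_{q_2}-\partial_{y_2}\partial_{q_1})^2(\phi\psi)$ has $\mcA_{(2,0,0)}\not\equiv0$, but it has infinite order by \eqref{fourier} below.
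\end{remark}

\begin{remark}
The field estimates of \cite{MPB} are written with suprema over $\R^3$, but they come from a representation valid in $\Omega$, and we read them in that cone. Rates in the whole space are supplied by Theorem \ref{T3}(b). The rate $t^{-m-3}$ stated in \cite[Theorem 1.5]{MPB} for $\nabla_x^kF$, $1\le k\le m$, is exact for the solutions considered here only if $k=1$. For $k\ge2$ it is an upper bound.
\end{remark}

\begin{remark}
We do not prove \eqref{A} for general large data, and we do not claim that $5/3$ is optimal. We also work with $C^\infty$ solutions and do not count the derivatives needed at a given order.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:lemmas} contains the estimates for the transport equation and the representations of the field. The four theorems are proved in Section \ref{sec:proofs}. The passage from \eqref{A} to dispersive bounds for all derivatives is carried out in Section \ref{sec:deriv}. Two standard facts are recalled in the appendix.

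\section{Lemmas}\label{sec:lemmas}

Fix $0<\gamma_0<\gamma<1$. In this section $G$ is a smooth $\R^6$-valued function on $\Omega$, and the $u^\alpha$ are smooth solutions of \eqref{VG}, all defined for large $t$. We do not assume that $G$ solves Maxwell's equations. We assume that $h^\alpha(t)$ is supported in
\begin{equation}\label{supp}
|y|\le R(t),\quad|q|\le\gamma_0,\qquad\text{where }1\le R(t)\le\tfrac12(\gamma-\gamma_0)t .
\end{equation}
In particular $J$ is supported in the interior of $\Omega$. Put
\[
b(t,y,q)=\Lor(q)G(t,y+tq),\qquad W=\sum_\alpha\frac{e_\alpha^2}{m_\alpha}u^\alpha\,\Lor(q)G .
\]
Then \eqref{VG} gives
\begin{equation}\label{heq}
Su=-\nabla_q\cdot W,\qquad\partial_th^\alpha=-\frac{e_\alpha}{m_\alpha}(\nabla_q-t\nabla_y)\cdot(bh^\alpha),\qquad \partial_t\int h\,dy=-\nabla_q\cdot\int W^\sharp dy .
\end{equation}

\subsection{Preliminaries}
For a kernel $\kappa(z,q)$, let
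\[
I[\kappa w](t,x)=\iint\kappa(z,q)\,w(t-|z|,x-z,q)\,dq\,dz,\qquad\omega=\frac z{|z|}.
\]
If $(t,x)\in\Omega$ and $w$ is supported over $\Omega$, then $s=t-|z|$ satisfies $t-s\le\gamma(t+s)$ on the support of the integrand. So only the times $s\in[t/c_\gamma,t]$ contribute, where $c_\gamma=\frac{1+\gamma}{1-\gamma}$. We write $\{\cdot\}^*$ for the supremum over these times. The same applies to $\mcR$, and hence
\begin{equation}\label{Rcrude}
|\mcR J(t)|_k\le C_k\,t\,\{|J|_{k+1}\}^*
\end{equation}
for any $J$ supported in $\Omega$. The line $\zeta'=(y',q')$ meets the backward light cone of $(t,x)$ at a single time $s=s(\zeta')$. The change of variables $z=x-y'-sq'$ gives
\begin{equation}\label{lines}
I[\kappa w](t,x)=\int\frac{\kappa(z,q')}{1-q'\cdot\omega}\,w^\sharp(s,\zeta')\,d\zeta' .
\end{equation}
All of the following holds for $\mcR_+$ as well, with the same proofs. One replaces $t-|z|$ by $t+|z|$, $\omega$ by $-\omega$, and $[t/c_\gamma,t]$ by $[t,c_\gamma t]$.

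The first lemma is the Taylor expansion used in \cite{BVR,MPB1,MPB}.

\begin{lemma}\label{moments}
Let $w^\sharp$ be supported in \eqref{supp}, let $\psi(q)$ be smooth, and let $k,\ell\in\N_0$. Then
\[
\bigg|\int\psi w\,dq-\sum_{|\beta|<\ell}\frac{t^{-3-|\beta|}}{\beta!}\,\partial_q^\beta\Big[\psi\int(-y)^\beta w^\sharp dy\Big]_{q=x/t}\bigg|_k\le C\|\psi\|_{C^{k+\ell}}\Big(\frac Rt\Big)^{3+\ell}|w^\sharp|_{k+\ell}.
\]
\end{lemma}
\begin{proof}
We have $\int\psi w\,dq=t^{-3}\int(\psi w^\sharp)(t,y,\frac{x-y}t)\,dy$. Expand in the last argument about $x/t$, with integral remainder. For $0\le\theta\le1$, repeated application of $t\partial_t$ and $t\nabla_x$ to $(x-\theta y)/t$ gives bounded functions.
\end{proof}

\subsection{Properties of the Translated Distributions}

\begin{lemma}\label{transport}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item If $0\le\theta\le1$ and $t^{1-\theta}|G|_1$ is integrable on $[t_1,\infty)$, then
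\[
\|h^\alpha(t)\|_{C^k}\lesssim t^{k\theta}\Big(1+\int_{t_1}^ts\sum_{i=2}^k|G(s)|_i\|h^\alpha(s)\|_{C^{k+1-i}}\,ds\Big).
\]
\item $|t\partial_th^\alpha|_{k-1}\le C\,t^2|G|_{k-1}\big(1+t^2|G|_{k-1}\big)^{k-1}\|h^\alpha(t)\|_{C^k}$.
\item If $t|G|_i$ is integrable for every $i$, then the supports of $h^\alpha(t)$ are bounded, $h^\alpha(t)$ has a limit $h^\alpha_\infty$ in every $C^k$, and
\[
\|h^\alpha(t)-h^\alpha_\infty\|_{C^k}\le C\|h^\alpha_\infty\|_{C^{k+1}}\int_t^\infty s|G(s)|_k\,ds .
\]
This also holds for $k=0$. The constant depends on $G$ only through a bound for $\int_t^\infty s|G|_{\max(1,k-1)}ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g=(1-|q|^2)^{5/2}h^\alpha$ is annihilated by $\mathcal T=\partial_t+\frac{e_\alpha}{m_\alpha}b\cdot(\nabla_q-t\nabla_y)$. On \eqref{supp} we have $|\partial_y^\beta\partial_q^{\beta'}b|\le Ct^{-|\beta|}|G|_{|\beta|+|\beta'|}$.

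For (a), apply $\partial_y^\beta\partial_q^{\beta'}$ of total order $k$ and multiply by the nonincreasing weight $t^{-\theta|\beta'|}$. Let $H$ be the largest supremum norm of these weighted derivatives. The commutator terms with a single $y$-derivative on $b$ are at most $C|G|_1(t^{\theta-1}+1)H$. Those with a single $q$-derivative on $b$ are at most $C|G|_1(1+t^{1-\theta})H$. Those with $i\ge2$ derivatives on $b$ are at most $Ct|G|_i\|g\|_{C^{k+1-i}}$. Now integrate along characteristics and use Gr\"onwall's inequality.

For (b), note that $\nabla_q-t\nabla_y$ annihilates $G(t,y+tq)$, so the second equation in \eqref{heq} contains no derivative of $G$. Differentiate it and induct on the number of time derivatives.

For (c), the characteristics satisfy $|\dot y|\le Ct|G|_0$, which bounds the supports. By (a) with $\theta=0$ all $C^k$ norms are bounded, and then (b) gives convergence. If $g_\infty$ is the limit, differentiating $\mathcal T(g-g_\infty)=-\mathcal Tg_\infty$ gives
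\[
\|g(t)-g_\infty\|_{C^k}\le C\int_t^\infty s\Big(|G|_k\|g_\infty\|_{C^{k+1}}+\sum_{i=1}^k|G|_i\|g-g_\infty\|_{C^{k+1-i}}\Big)ds .
\]
Gr\"onwall's inequality handles the terms with $i\le\max(1,k-1)$. For the term $i=k\ge2$, use the result for $k=1$.
\end{proof}

Under the hypothesis of (c), the coefficients of $\mathcal T$ are integrable in time in every local $C^k$ norm. So, conversely, each $h^\alpha_\infty\in C_c^\infty(\R^3\times\{|q|<\gamma_0\})$ is the limit of exactly one solution, obtained by solving the characteristic system from $t=\infty$.

\subsection{Representations of the Field}
The next lemma is a form of the Glassey-Strauss representation \cite{GS2}; see also \cite{BGP} and \cite[Lemma 2.5]{MPB}. For $0<d\le1$ put $\chi_d(z)=\chi(|z|/d)$. We write $\kappa_i$ for any tensor-valued kernel with $|\partial_q^\beta\kappa_i|\le C_\beta|z|^{-i}$ for $|q|\le\gamma$, uniformly in $d$. We also require $\kappa_3=0$ for $|z|\le d/4$.

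\begin{lemma}\label{GSrep}
In $\Omega$ we have $\mcR J=I[k_2u]+I[k_1W]$, where $k_i$ is smooth for $z\neq0$ and homogeneous of degree $-i$ in $z$, and
\begin{equation}\label{k1}
k_1W=\frac{(\xi,\ \omega\times\xi)}{|z|},\qquad\xi=\frac{\omega\times((\omega-q)\times W)}{(1-q\cdot\omega)^2}.
\end{equation}
Each first derivative in $(t,x)$ has the form
\begin{equation}\label{grad}
\partial\mcR J=I[(1-\chi_d)k_2\,\partial u]+I[\kappa_3u]+\sum_\alpha I\big[(\kappa_2G+\kappa_1\,G\otimes G+\kappa_1\nabla_{t,x}G)u^\alpha\big].
\end{equation}
Consequently, for $|\beta|=k\ge1$,
\begin{multline}\label{high}
t^{k+2}|\partial^\beta\mcR J|\le C_k\Big\{R^3\Big[\frac dt|h|_k+\ln\Big(\frac td\Big)|h|_{k-1}+\big(t|G|_{k-1}+t^2|G|_{k-1}^2\big)\max_\alpha|h^\alpha|_{k-1}\Big]\Big\}^*\\
+C\,t^{k+1}\Big\{R^3\max_\alpha|h^\alpha|_0\max_{|\beta'|=k}|\partial^{\beta'}G|_0\Big\}^*,
\end{multline}
where the last constant does not depend on $k$. If $h_\infty$ is supported in \eqref{supp}, all of this remains true with $J,u,h$ replaced by $J-J^\free$, $u-u^\free$, $h-h_\infty$, and with $W,u^\alpha,h^\alpha$ unchanged.
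\end{lemma}

\begin{proof}
For $\tilde w(z)=w(t-|z|,x-z,q)$, the chain rule gives
\[
\partial_tw=\frac{Sw+q\cdot\nabla_z\tilde w}{1-q\cdot\omega},\qquad\nabla_xw=-\nabla_z\tilde w-\omega\,\partial_tw .
\]
Suppose that $\kappa$ is homogeneous of degree $-1$ or vanishes near $z=0$. Integration by parts in $z$ has no boundary term and yields
\begin{equation}\label{division}
I[\kappa\,\partial w]=I[\kappa'Sw]+I[\kappa''w].
\end{equation}
For $\partial=\partial_t$, we have $\kappa'=\kappa/(1-q\cdot\omega)$ and $\kappa''=-q\cdot\nabla_z\kappa'$. For $\partial=\partial_{x_i}$, we have $\kappa'=-\omega_i\kappa/(1-q\cdot\omega)$ and $\kappa''=\partial_{z_i}\kappa-q\cdot\nabla_z\kappa'$.

Apply this to $\mcR J=I[|z|^{-1}(-\nabla_xu-q\,\partial_tu,\ \nabla_xu\times q)]$. In the electric part the coefficient of $Su$ is $\frac{\omega-q}{|z|(1-q\cdot\omega)}$, and in the magnetic part it is the cross product of $\omega$ with this vector. Inserting $Su=-\nabla_q\cdot W$ and integrating by parts in $q$ gives \eqref{k1}.

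Next apply \eqref{division} to $I[\chi_dk_2\,\partial u]$ and $I[k_1\partial W]$, express $Su^\alpha$ through \eqref{VG}, and integrate by parts in $q$. This gives \eqref{grad}. Since $I$ is a convolution, the other $k-1$ derivatives fall on $u$, $u^\alpha$, and $G$. For fixed $z$ we bound the $q$-integrals by Lemma \ref{moments} with $\ell=0$. Over $|z|\le t$, the kernels $(1-\chi_d)k_2$, $\kappa_3$, $\kappa_2$, $\kappa_1$ have integrals of size $d$, $\ln(t/d)$, $t$, $t^2$. This proves \eqref{high}. The only term with $k$ derivatives of $G$ has no derivative on $u^\alpha$ and has Leibniz coefficient one, so its constant does not depend on $k$. The last assertion holds because $Su^\free=0$.
\end{proof}

\begin{lemma}[Representation by accelerations]\label{dipole}
Assume that $t|G|_i$ is integrable for every $i$. Define $U$, $P$, and $\mcB$ by
\[
U^\sharp(t)=\int_t^\infty W^\sharp(s)\,ds,\qquad P^\sharp(t)=\int_t^\infty(s-t)W^\sharp(s)\,ds,\qquad\mcB(t,\zeta)=t^2|b(t,\zeta)|+\int_t^\infty s|b(s,\zeta)|\,ds .
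\]
Then in $\Omega$
\begin{equation}\label{dip}
\mcR(J-J^\free)=I[(1-\chi_1)k_2(u-u^\free)]+I[K_1W]+I[K_2U]+I[K_3P].
\end{equation}
Here $K_1=k_1$, and $K_i$ is smooth and homogeneous of degree $-i$ in $z$ for $|z|\ge1$. The $3\times3$ matrix $\Lor(q)K_i(z,q')$ is conjugated by $O\in O(3)$ when $q,z,q'$ are replaced by $Oq,Oz,Oq'$.

Write the right side of \eqref{dip} in the form \eqref{lines}. Only lines in the closure of $\bigcup_\alpha\bigcup_{s\ge t/c_\gamma}\supp h^\alpha(s)$ contribute, and the contribution of any measurable set $Z'$ of these lines is at most
\begin{equation}\label{gain}
Ct^{-3}\ln t\,\sup_{\zeta'\in Z'}\mcB(s(\zeta'),\zeta').
\end{equation}
The constant depends on the distributions only through bounds for $R$ and $\|h^\alpha\|_{C^1}$.
\end{lemma}

\begin{proof}
By \eqref{heq},
\[
h(t)-h_\infty=\int_t^\infty(\nabla_q-s\nabla_y)\cdot W^\sharp(s)\,ds=(\nabla_q-t\nabla_y)\cdot U^\sharp-\nabla_y\cdot P^\sharp .
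\]
That is, $u-u^\free=\nabla_q\cdot U-\nabla_x\cdot P$. Also $SP=-U$. In the first formula of Lemma \ref{GSrep}, insert this into $I[\chi_1k_2(u-u^\free)]$. Integrate the $U$ term by parts in $q$, and apply \eqref{division} to the $P$ term. This gives \eqref{dip}, with $K_2=K_3=0$ for $|z|\le1/4$. All of these operations commute with orthogonal transformations, under which $E$ is a vector and $B$ is a pseudovector. This gives the stated symmetry.

By \eqref{heq} for $(1-|q|^2)^{5/2}h^\alpha$, that is, by $\mathcal Tg=0$, we have $|\partial_th^\alpha|\le Ct|b|$ at each point. Hence
\[
|h-h_\infty|+s^2|W^\sharp|+s|U^\sharp|+|P^\sharp|\le C\mcB\qquad\text{at each point }(s,\zeta').
\]
As $|z|\le Cs$, the integrand of \eqref{dip} in the variables $(z,q)$ is at most $C|z|^{-2}(1+|z|)^{-1}\mcB$. For each $z$, the contributing velocities have measure at most $Ct^{-3}$. Integration over $|z|\le t$ gives \eqref{gain}.
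\end{proof}

\begin{lemma}\label{boot}
Suppose that, in $\Omega$ and for large $t$, we have $G=F=\mcR J$ and $F=\mcO(t^{-\sigma})$ for some $\sigma>2$. Let $m\ge1$ be the order of the limiting state. If $m<\infty$, then \eqref{profiles} holds and $h^\alpha-h^\alpha_\infty=\mcO(t^{-m})$. If $m=\infty$, then $J^\free\equiv0$ for all $t\in\R$, and $F,J=\mcO(t^{-n})$ for every $n$.
\end{lemma}

\begin{proof}
If $m<\infty$, Lemma \ref{moments} gives $J^\free=t^{-m-3}J_m(x/t)+\mcO(t^{-m-4})$. In general, the spatial Fourier transform satisfies
\begin{equation}\label{fourier}
\widehat{J^\free}(t,\xi/t)=4\pi\iint(1,q)e^{-i\xi\cdot q}e^{-i\xi\cdot y/t}h_\infty\,dy\,dq=\sum_{\ell\ge0}t^{-\ell}\widehat{J_\ell}(\xi),\qquad t\ne0 .
\end{equation}
The series converges because $h_\infty$ has compact support. So $m=\infty$ if and only if $J^\free\equiv0$.

Lemma \ref{transport} gives $h^\alpha-h^\alpha_\infty=\mcO(t^{2-\sigma})$. The last equation of \eqref{heq} gives $\int(h-h_\infty)\,dy=\mcO(t^{1-\sigma})$. Hence Lemma \ref{moments} with $\ell=1$, followed by \eqref{Rcrude}, yields
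\[
J-J^\free=\mcO(t^{-\sigma-2}),\qquad F-\mcR J^\free=\mcO(t^{-\sigma-1}).
\]
Thus $\sigma$ may be replaced by $\min(\sigma+1,m+2)$. If $m=\infty$, we repeat this indefinitely. Otherwise we reach $\sigma=m+2$ after finitely many steps, and the same estimates then give the assertions.
\end{proof}

The last lemma supplies the initial decay. Its proof is in Section \ref{sec:deriv}.

\begin{lemma}\label{disp}
Under the hypotheses of Theorem \ref{T1}, \eqref{supp} holds for large $t$ with some $\gamma_0<\gamma$ and $R(t)\lesssim\ln t$. Moreover $F=\mcR J$ in $\Omega$ for large $t$, $h^\alpha=\mcO(t^{0+})$, and $F=\mcO(t^{-2+})$.
\end{lemma}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{sec:proofs}

\subsection{Classification and Rigidity}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1:} Profiles.

By Lemma \ref{disp} and \eqref{heq}, $\int h\,dy=\mcA_0+\mcO(t^{-1+})$. Lemma \ref{moments} with $\ell=1$ and \eqref{Rcrude} give
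\[
J=t^{-3}J_0(x/t)+\mcO(t^{-4+}),\qquad F=t^{-2}F_0(x/t)+\mcO(t^{-3+}).
\]
This is \eqref{profiles} for $m=0$. If $\mcA_0\equiv0$, then $F=\mcO(t^{-3+})$, so Lemmas \ref{transport}(c) and \ref{boot} apply. They give the scattering state, \eqref{profiles}, and the upper bound in (b). The state is nonzero, since particle number is conserved, and it is supported in $\R^3\times\Sigma$. Hence $D>0$.

\smallskip\noindent\textbf{Step 2:} Lower bounds in (a).

Let $\bar F=t^{-m-2}F_m(x/t)$ and $\bar J=t^{-m-3}J_m(x/t)$. These are the leading terms of $F$ and $J$, so they satisfy Maxwell's equations in $\Omega$. If $j_m\equiv0$, then $\partial_t\bar\rho=0$. Since $\bar\rho\to0$ as $t\to\infty$, this would force $J_m\equiv0$. So $j_m\not\equiv0$. As $j_m$ has compact support, $\nabla^kj_m\not\equiv0$ for every $k$. The same holds for $\rho_m$ when it is nonzero.

Suppose that $\nabla^kE_m\equiv0$ on $|q|\le\gamma$. Then $\bar E$ is a polynomial in $x$, and so is $\partial_t\bar j=-\partial_t^2\bar E-\nabla\times\nabla\times\bar E$. This function vanishes near $|x|=\gamma t$, hence everywhere. It follows that $j_m\equiv0$, a contradiction. In the same way, $(\partial_t^2-\Delta)\bar B=\nabla\times\bar j$ shows that $\nabla^kB_m\not\equiv0$ if $\nabla\times j_m\not\equiv0$. If $\nabla\times j_m\equiv0$, then $B_m\equiv0$ by \eqref{ret}. Together with \eqref{profiles}, this proves (a).

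\smallskip\noindent\textbf{Step 3:} Lower bound in (b).

Integrating \eqref{heq} from $t$ to $\infty$ and using \eqref{profiles} gives
\begin{equation}\label{hlead}
h^\alpha(t)-h^\alpha_\infty=-\frac{e_\alpha}{m_\alpha}\frac{t^{-m}}m\,\Lor(q)F_m(q)\cdot\nabla_yh^\alpha_\infty+O(t^{-m-1}).
\end{equation}
Let $Q$ be the open set of those $q$ for which some $h^\alpha_\infty(\cdot,q)$ is nonzero. Suppose that the leading term of \eqref{hlead} vanishes for every $\alpha$. A nonzero function of compact support is not constant in any direction, so $E_m+q\times B_m=0$ on $Q$. Maxwell's equations and homogeneity give
\[
\nabla\times(t\bar E+x\times\bar B)=-(t\partial_t+x\cdot\nabla+2)\bar B=m\bar B .
\]
Hence $B_m$ vanishes on $Q$, then so does $E_m$, and then so does $J_m$. But $J_m$ is continuous, nonzero, and supported in $\overline Q$. This contradiction proves (b).

\smallskip\noindent\textbf{Step 4:} Infinite order.

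By Lemma \ref{boot}, $J^\free\equiv0$, so \eqref{dip} represents $F$ itself. For small $\delta>0$, let $\Omega_\delta\subset\Omega$ be the set on which $\dist(x/t,\Sigma)\le\delta$, and put
\[
\Xi(\tau)=\sup\{t^3|F(t,x)|:(t,x)\in\Omega_\delta,\ t^2-|x|^2\ge\tau^2\}.
\]
Let $(t,x)\in\Omega_\delta$ have large proper time $\tau=\sqrt{t^2-|x|^2}$. A line $\zeta'$ which contributes to \eqref{dip} has $y'$ bounded and $\dist(q',\Sigma)=o(1)$. It therefore stays in $\Omega_\delta$ from time $t/c_\gamma$ on, and proper time increases along it. Let $(s,x')$ be its intersection with the backward light cone of $(t,x)$, with proper time $\tau'$. The identity $(t-s)^2=|x-x'|^2$ reads
\[
\tau^2+\tau'^2=2\tau\tau'\cosh\dist(x/t,x'/s).
\]
So $\tau'\ge e^{-D'}\tau$ with $D'=D+2\delta$, and $\mcB(s,\zeta')\le Cs^{-1}\Xi(e^{-D'}\tau)$. By \eqref{gain},
\[
\Xi(\tau)\le C\,\frac{\ln\tau}\tau\,\Xi(e^{-D'}\tau)\qquad\text{for large }\tau .
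\]
Iterating along $\tau=e^{iD'}$ gives $\ln\Xi(e^{iD'})\le-\frac12D'i^2+O(i\ln i)$. Since $\Xi$ is monotone, $\ln\Xi(\tau)\le-(1-o(1))\ln^2\tau/2D'$.

One more use of \eqref{gain} extends this bound from $\Omega_\delta$ to $\Omega$. Letting $\delta\to0$ proves (c) for $|F|_0$. Lemma \ref{interp} gives it for $|F|_k$, Maxwell's equations give it for $J$, and Lemma \ref{transport}(c) gives it for $h^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The first hypothesis implies \eqref{A}, and then $m=\infty$ by Theorem \ref{T1}(a). It also implies $\|F(t)\|_{L^2}\to0$, because $F(t)$ is supported in $|x|\le t+C$. So it suffices to treat the second hypothesis.

For any $x\in\R^3$, the forward light cone of $(t,x)$ meets $\Omega$ at times comparable to $t+|x|$. Therefore
\begin{equation}\label{adv}
J=\mcO(t^{-n-1})\quad\Longrightarrow\quad|\partial^\beta\mcR_+J(t,x)|\lesssim(t+|x|)^{-n-|\beta|}\quad\text{for all }x\in\R^3 .
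\end{equation}
As $J$ is conserved, $\mcR_+J$ solves Maxwell's equations with source $J$. Thus $F-\mcR_+J$ solves them in vacuum, and its $L^2$ norm is constant. By \eqref{adv} and the hypothesis, this constant is zero. So $F=\mcR_+J$ for large $t$.

The advanced form of \eqref{gain} involves only times $s\ge t$. Hence the finite quantity $\Xi(t)=\sup_{s\ge t}s^3|F(s)|_0$ satisfies $\Xi(t)\le Ct^{-1}\ln t\ \Xi(t)$, and it vanishes for large $t$. For such $t$ we get $h^\alpha=h^\alpha_\infty$, $J=0$, and $F=\mcR_+J=0$ on $\R^3$. Since $J^\free\equiv0$, the freely streaming state with zero field solves \eqref{RVM} for all time. Classical solutions with compact support are unique in both time directions \cite{GS2}, so the two solutions coincide.
\end{proof}

\subsection{Construction of Solutions}
The wave operator of \cite{BigorgneScattering} prescribes the field at null infinity and does not give compactly supported fields. Here we prescribe the particles at $t=\infty$ and take the field to be retarded. We also allow an external force before the initial time $T$, which will be needed for Theorem \ref{T2}.

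\begin{lemma}\label{construct}
Let $(h^\alpha_\infty)$ be a state with $\mcA_0\equiv0$, supported in $|y|\le R-1$, $|q|<\gamma_0$. For large $T$, let $G^\ext$ be supported in $T/2\le t\le T$, with $|G^\ext|_k\le C_kt^{-3}$ uniformly in $T$. Put $\sigma_k=2+2^{-k-1}$.

For all large $T$ and all $0<\epsilon\le1$, there is a smooth $F$ on $\Omega\cap\{t\ge T/4\}$ with the following property. If the $u^\alpha$ solve \eqref{VG} with $G=\chi(t/T)F+G^\ext$ and $h^\alpha\to\epsilon h^\alpha_\infty$, then $F=\mcR J$. Uniformly in $T$ and $\epsilon$,
\begin{equation}\label{cbounds}
|F|_k\le C_kt^{-\sigma_k},\qquad|h^\alpha-\epsilon h^\alpha_\infty|_k\le C_k\epsilon\,t^{2-\sigma_k},
\end{equation}
and $\supp h^\alpha(t)$ lies within $CT^{-1/2}$ of $\supp h^\alpha_\infty$. The same statements hold with $\mcR_+$.

In the retarded case, $F$ extends to $\R^3$ so as to give a solution of \eqref{RVM} on $[T,\infty)$. The field $F(T)$ is supported in $|x|\le T$, and $\|\nabla_x^kF(T)\|_\infty\le C_k\epsilon T^{-2-k}$.
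\end{lemma}

\begin{proof}
\textbf{Step 1:} An invariant set.

Put $\varpi_k(t)=\max(t,t_k)^{-k-\sigma_k}$. Let $\mcX$ be the set of smooth $F$ on $\Omega\cap\{t\ge T/4\}$ with $|\partial^\beta F|\le A_k\varpi_k$ for all $k$ and $|\beta|=k$. For $k=0,1$ we take $A_k=t_k=1$. The other constants $A_k,t_k\ge1$ are chosen inductively. Below, $C_k$ may depend on $A_0,\dots,A_{k-1}$, but not on $A_k$, $T$, or $\epsilon$.

Let $F\in\mcX$. Then $|G|_k\le C_kA_kt^{-\sigma_k}$, and $G=0$ for $t\le T/4$. The characteristics move by $O(T^{-1/2})$ in $(y,q)$, so for large $T$ the condition \eqref{supp} holds for $t\ge T/16c_\gamma$. By Lemma \ref{transport}(b) and (c),
\[
|h^\alpha-\epsilon h^\alpha_\infty|_k\le C_kA_k\epsilon\,t^{2-\sigma_k}.
\]
Since $\mcA_0\equiv0$, we also have $|\mcR J^\free|_k\le C_kt^{-3}$.

We show that $\mcR J\in\mcX$. For $k=0$, \eqref{gain} gives $|\mcR J|\le Ct^{-3}+Ct^{-7/2}\ln t\le t^{-5/2}$ when $T$ is large. For $|\beta|=k\ge1$, \eqref{high} applied to $J-J^\free$ gives
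\begin{equation}\label{close}
|\partial^\beta\mcR J|\le C_kt^{-k-\sigma_k}\Big[\frac dtA_k+t^{\sigma_k-\sigma_{k-1}}\ln\frac td\Big]+\frac{C'}tA_k\varpi_k(t/c_\gamma),
\end{equation}
where $C'\ge1$ does not depend on $k$. For $k=1$, take $d=1$. Since $\sigma_1<\sigma_0$, the right side is at most $\varpi_1$ when $T$ is large. We also require $T\ge16C'$, and impose no further condition on $T$.

For $k\ge2$, put $t_k=4C'c_\gamma^{k+3}$. The ratio $\varpi_k(t/c_\gamma)/\varpi_k(t)$ equals $1$ for $t\le t_k$ and never exceeds $c_\gamma^{k+3}$. So the last term in \eqref{close} is at most $\frac14A_k\varpi_k$. Also $t^{-k-\sigma_k}\le t_k^{k+3}\varpi_k$. Choose $d$ so small that the first term is at most $\frac14A_k\varpi_k$. Then choose $A_k$ so large that the second term is at most $\frac12A_k\varpi_k$.

\smallskip\noindent\textbf{Step 2:} The fixed point.

The set $\mcX$ is convex, and it is compact for the locally uniform convergence of all derivatives. If $F_i\to F$ in $\mcX$, then $\int t|G_i-G|_k\,dt\to0$ by dominated convergence. So the flows, the currents, and their retarded fields converge. The Schauder-Tychonoff theorem now gives a fixed point of $F\mapsto\mcR J$. The proof for $\mcR_+$ is the same.

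\smallskip\noindent\textbf{Step 3:} Compact support.

The total charge is zero. By Lemma \ref{bog} on the ball of radius $\gamma$, the vector field $w(t,x)=t\,\mathsf B[\rho(t,t\,\cdot)](x/t)$ is smooth and supported in $\Omega$, with $\nabla\cdot w=\rho$ and $|w|_k\le C_k\epsilon t^{-2}$. With $\tilde\chi(t)=\chi(4c_\gamma t/T)$, put
\[
\tilde J=\tilde\chi J-(0,\tilde\chi'w).
\]
This current is conserved and satisfies $|\tilde J|_k\le C_k\epsilon t^{-3}$. It vanishes for $t\le T/16c_\gamma$ and equals $J$ for $t\ge T/8c_\gamma$. Hence $\mcR\tilde J$, now defined for all $x$, is the solution of Maxwell's equations with source $\tilde J$ and zero data at $t=0$. It is supported in $|x|\le t$ and obeys the stated bounds at time $T$. It equals $F$ on $\Omega\cap\{t\ge T/4\}$, where only the times $s\ge T/4c_\gamma$ matter. For $t\ge T$ we have $G=F$ and $\tilde J=J$, so \eqref{RVM} holds.
\end{proof}

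\begin{proof}[Proof of Theorem \ref{T3}]
Part (a) is Lemma \ref{construct} with $G^\ext=0$. For (b), use the advanced version and define $F=\mcR_+J$ on all of $\R^3$. This solves \eqref{RVM} for $t\ge T$. By \eqref{cbounds} and Lemma \ref{interp}, $F=\mcO(t^{-9/4})$. So Lemma \ref{boot} applies, as do Steps 2 and 3 of the proof of Theorem \ref{T1}. The upper bound outside $\Omega$ is \eqref{adv}.
\end{proof}

\subsection{Sharpness of the Log-Normal Rate}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k$ be the prescribed order of smallness. Put
\[
r_0=\tanh\frac D2,\qquad\nu=k+3,\qquad\vartheta=\frac D{4\nu+4},\qquad\epsilon=T^{-\nu},
\]
so that $\frac{1+r_0}{1-r_0}=e^D$, and fix $r_0<\gamma_0<\gamma<1$. We will choose, in this order, a small angle $\theta_0$, a small $\delta$, a large integer $n_0\ge5$, and a large $T$. The constants $c,C$ may depend on the first three, but never on $T$ or on the index $n$ below. The constants in $O(\delta)$ do not depend on $\delta$, $n_0$, $n$, or $T$.

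\smallskip\noindent\textbf{Step 1:} The solution and its moments.

Choose $c_\alpha\ge0$ with $\sum c_\alpha e_\alpha=0$ and $\sum c_\alpha e_\alpha^2/m_\alpha=1$. Let $\phi,\mu,\psi\ge0$ be smooth, with $\phi$ supported in the unit ball, $\int\phi=1$, $\supp\mu=[r_0-\delta,r_0]$, and $\supp\psi=[1-\delta,1]$. Fix a unit vector $\ee$. Apply Lemma \ref{construct} with
\[
h^\alpha_\infty=c_\alpha\phi(y)\mu(|q|),\qquad G^\ext=T^{-3}\psi(t/T)\Big(\ee\times\frac xt,\ 0\Big).
\]
Here $h_\infty=0$, so $m=\infty$ and \eqref{dip} represents $F$. The set $\Sigma$ is a spherical shell of diameter $D$.

The rescaled functions $T^2f^\alpha(Tt,Tx,p)$ and $TF(Tt,Tx)$ solve \eqref{RVM} on $[1,\infty)$. Their data are supported in $|x|\le1$, $|v_\alpha(p)|\le\gamma_0$, and have $C^k$ norm at most $C\epsilon T^{k+2}=C/T$. Rescaling does not change the limits in the theorem. So it suffices to prove the lower bounds for the unscaled solution, for every large $T$.

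For large $T$, all $h^\alpha(t)$ are supported in $Z=\{|y|\le2,\ ||q|-r_0|\le2\delta\}$. By \eqref{cbounds},
\begin{equation}\label{Wlin}
W^\sharp(t,\zeta)=\epsilon\big(\phi(y)\mu(|q|)+O(t^{-1/2})\big)\,b(t,\zeta).
\end{equation}
Write $q=r\hat q$ with $|\hat q|=1$, and put $\tau=\frac{1-r}{1-r_0}\,t=(1+O(\delta))t$. For real $n\ge3$ define
\[
M_n=\sup_{t>0,\ \zeta\in Z}\tau^n|b(t,\zeta)|,\qquad
S_n(r)=\frac3{8\pi}\int\!\!\int_{\mathbb S^2}\!\int_0^\infty\tau^n\,b(t,y,r\hat q)\cdot(\ee\times\hat q)\,\frac{dt}t\,d\hat q\;\phi(y)\,dy,
\]
and let $S_n=\inf_{|r-r_0|\le2\delta}S_n(r)$. These are finite by Theorem \ref{T1}(c), since $b=0$ for $t\le T/4$. The function $\ln M_n$ is convex in $n$, and
\begin{equation}\label{BM}
\mcB(t,\zeta)\le2t^2\tau^{-n}M_n .
\end{equation}
We aim to show that $S_n\ge e^{Dn^2/2-o(n^2)}$. To control the errors we need an almost matching upper bound for $M_n$.

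Fix $\zeta\in Z$ and $t\ge T/4$, and evaluate \eqref{dip} at $x=y+tq$ in the form \eqref{lines}. Primes refer to the emitting line, so that
\begin{equation}\label{rtime}
t-s=|z|,\qquad z=y-y'+tq-sq',\qquad\tau'=\frac{1-r'}{1-r_0}\,s .
\end{equation}
Call $\zeta'\in Z$ \emph{near} if the angle between $q$ and $q'$ is less than $\theta_0$, and \emph{far} otherwise. Accordingly,
\[
b=b^\ext+\chi(t/T)(b^\near+b^\far),\qquad b^\ext=T^{-3}\psi(t/T)\big(\sqrt{1-r^2}\ \ee\times q+O(T^{-1})\big).
\]
The term $b^\ext$ contributes at most $Ce^{O(\delta)n}T^{n-3}$ to $M_n$, and at least $ce^{-O(\delta)n}T^{n-3}$ to $S_n(r)$. For $3\le n\le n_0$, \eqref{gain} and \eqref{BM} give $\tau^n|b-b^\ext|\le Ct^{-1}\ln t\,M_n$. Hence, for large $T$,
\begin{equation}\label{base}
M_n\le CT^{n-3},\qquad S_n\ge cT^{n-3},\qquad 3\le n\le n_0 .
\end{equation}
In Steps 2--4, $n>n_0$ is an integer.

\smallskip\noindent\textbf{Step 2:} Near interactions.

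By \eqref{rtime}, $(1-\gamma)(t-s)\le4+t|q-q'|$. If $\theta_0$ and $\delta$ are small and $T$ is large, it follows that $\tau\le e^{\vartheta/4}\tau'$ for near lines. Using \eqref{gain}, and \eqref{BM} with $n-\frac12$, we find
\begin{equation}\label{near}
\tau^n|b^\near|\le Ct^{-1/4}e^{\vartheta n/4}M_{n-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3:} Far interactions.

For far lines $|z|\ge ct$. So the first term of \eqref{dip} is absent, and the $K_i$ agree with homogeneous kernels, which we denote by the same letters. Let $\Lambda(q,q')>1$ solve $\Lambda-1=|z_0|$, where $z_0=\Lambda q-q'$. By the implicit function theorem, $t/s$ is a smooth function of $((y-y')/s,q,q')$. Hence
\begin{equation}\label{freeze}
t=\Lambda s+O(1),\qquad\frac ts\frac{ds}{dt}=1+O(s^{-1}),\qquad\frac{\Lor(q)K_i(z,q')}{1-q'\cdot\omega}=s^{-i}\big(N_i(q,q')+O(s^{-1})\big),
\end{equation}
where $N_i$ is the value of the last left side at $z=z_0$. The $N_i$ are smooth and have the symmetry stated in Lemma \ref{dipole}. By \eqref{k1}, for particles moving in opposite directions,
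\begin{equation}\label{axis}
N_1(r_0\hat q,-r_0\hat q)=-c_1(\mathrm{Id}-\hat q\otimes\hat q),\qquad c_1=\frac{(1-r_0)\sqrt{1-r_0^2}}{(1+r_0)^2(e^D-1)}>0 .
\end{equation}

Put $\lambda=\Lambda\frac{1-r}{1-r'}$, so that $\tau=\lambda\tau'+O(1)$. It depends only on $r$, $r'$, and $\hat q\cdot\hat q'$. The derivative of $\Lambda$ in the last variable is $-\Lambda rr'/(|z_0|-q\cdot z_0)<0$. So $\lambda$ is largest at $\hat q'=-\hat q$, where
\begin{equation}\label{lmax}
\lambda=\frac{1+r'}{1-r'}=e^{D+O(\delta)} .
\end{equation}
This maximum does not depend on $r$, which is the reason for our choice of $\tau$. For all $s>0$ define
\[
\Psi_n=\epsilon\phi(y')\mu(r')(\lambda\tau')^n\Big[\frac{N_1}s\,b(s,\zeta')+\frac{N_2}{s^2}\int_s^\infty b(s',\zeta')\,ds'+\frac{N_3}{s^3}\int_s^\infty(s'-s)b(s',\zeta')\,ds'\Big].
\]
The mean value theorem gives $|\tau^n-(\lambda\tau')^n|\le Cne^{(D+O(\delta))n}\tau'^{\,n-1}$. By this, \eqref{Wlin}, and \eqref{freeze}, the integrand of $\tau^nb^\far$ differs from $\frac ts\frac{ds}{dt}\Psi_n$ by at most $C\epsilon ne^{(D+O(\delta))n}\tau'^{\,n}s^{-7/2}\mcB(s,\zeta')$. Using \eqref{BM} with $n-\frac54$, we obtain
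\begin{equation}\label{far}
\Big|\tau^nb^\far-\int_\far\frac ts\frac{ds}{dt}\,\Psi_n\,d\zeta'\Big|\le Ct^{-1/4}\epsilon ne^{(D+O(\delta))n}M_{n-5/4}.
\end{equation}

Let
\[
N^{(n)}=\frac{1-r'}{1-r_0}\Big(N_1+\frac{N_2}{n-2}+\frac{N_3}{(n-2)(n-3)}\Big),
\]
and let $\overline N^{(n)}$ be the same expression with each $N_i$ replaced by its operator norm. Direct integration and Fubini's theorem give, respectively,
\begin{align}
|\Psi_n|&\le\epsilon\phi(y')\mu(r')\lambda^n\,\overline N^{(n)}M_{n-1},\label{abs}\\
\int_0^\infty\Psi_n\frac{ds}s&=\epsilon\phi(y')\mu(r')\lambda^nN^{(n)}\int_0^\infty\tau'^{\,n-1}b(s,\zeta')\frac{ds}s .\label{signed}
\end{align}
When the main term of \eqref{far} is integrated against $\chi(t/T)\,dt/t$, the factor $\frac ts\frac{ds}{dt}$ turns $dt/t$ into $ds/s$. Removing the cutoff and extending to all $s>0$ changes the integrand only where $\lambda\tau'\le2T/3$. There $|\Psi_n|\le C(\lambda\tau')^{n-4}M_3$. By \eqref{base}, we may therefore use \eqref{signed} at the cost of an error $C(2T/3)^{n-4}$. For small $\delta$ and large $T$, this is less than half of the contribution of $b^\ext$ to $S_n(r)$.

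\smallskip\noindent\textbf{Step 4:} Positivity.

We claim that there is a scalar $\pi_n(r,r')$ such that
\begin{equation}\label{mode}
\int_\far\lambda^n\,N^{(n)}(r\hat q,r'\hat q')^{\mathsf T}(\ee\times\hat q)\,d\hat q=\pi_n(r,r')\ \ee\times\hat q' .
\end{equation}
The left side is linear in $\ee$. By the symmetry of the $N_i$, this linear map commutes with the rotations about $\hat q'$ and anticommutes with the reflections in planes containing $\hat q'$. Only multiples of $\ee\mapsto\ee\times\hat q'$ have both properties, which proves the claim. By \eqref{signed} and \eqref{mode}, the main far contribution to $S_n(r)$ is exactly
\begin{equation}\label{mainS}
\epsilon\int\pi_n(r,r')\,S_{n-1}(r')\,\mu(r')\,r'^2dr' .
\end{equation}

Now apply Laplace's method in the variable $\hat q\cdot\hat q'$. As $n\to\infty$, the measure $\lambda^nd\hat q$ on the far directions concentrates at $\hat q=-\hat q'$, uniformly in $r,r'$. By \eqref{lmax}, its mass is $(c_2+O(\delta)+o(1))\,n^{-1}\big(\frac{1+r'}{1-r'}\big)^n$, where $c_2>0$ depends only on $D$. The same holds for $\lambda^nd\hat q'$. At the point of concentration $\ee\times\hat q=-\ee\times\hat q'$, and this sign cancels the one in \eqref{axis}. Therefore both $\pi_n(r,r')$ and $\int_\far\lambda^n\overline N^{(n)}d\hat q'$ are equal to
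\[
\big(1+O(\delta)+o(1)\big)\,\frac{c_1c_2}n\Big(\frac{1+r'}{1-r'}\Big)^n .
\]
Define
\[
w_n=\epsilon\,\frac{c_1c_2}n\int\Big(\frac{1+r}{1-r}\Big)^n\mu(r)\,r^2dr,\qquad\text{so that}\qquad\frac{w_{n+1}}{w_n}\to e^D .
\]
Choose $n_0$ so that, for $n>n_0$, the terms $o(1)$ are at most $\delta$, the sequence $w_n$ increases, and $w_n\ge\epsilon ne^{(D-\delta)n}$. This choice does not depend on $T$.

Let $\eta=C_1\delta$, where $C_1$ is large compared with the constants in all the terms $O(\delta)$ above. We take $\delta$ so small that $\eta\le\vartheta/16$ and $\delta\le D/2$. Collecting \eqref{near}, \eqref{far}, \eqref{abs}, and \eqref{mainS}, we obtain for $n>n_0$
\begin{align}
M_n&\le Ce^{\eta n/2}T^{n-3}+e^{\eta/2}w_nM_{n-1}+C\mcE_n,\label{recM}\\
S_n&\ge ce^{-\eta n/2}T^{n-3}+e^{-\eta/2}w_nS_{n-1}-C\mcE_n\qquad\text{if }S_{n-1}\ge0,\label{recS}
\end{align}
where $\mcE_n=e^{\vartheta n/4}M_{n-1/2}+e^{\eta n}w_nM_{n-5/4}$.

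\smallskip\noindent\textbf{Step 5:} Solution of the recursion.

Let $\Phi_n=T^{n-3}$ for $3\le n\le n_0$, and $\Phi_n=T^{n-3}+w_n\Phi_{n-1}$ for $n>n_0$. Since $w_n$ increases, induction gives $\Phi_n\ge T\Phi_{n-1}$. For $n>n_0$ we also have $\Phi_n\ge w_n\Phi_{n-1}$ and
\[
\max(T,w_n)^{\nu+1}\ge T^\nu w_n\ge e^{Dn/2},\qquad\text{that is,}\qquad\max(T,w_n)\ge e^{2\vartheta n}.
\]
So, once $T\ge e^{2\vartheta n_0}$,
\begin{equation}\label{ratio}
\Phi_n/\Phi_{n-1}\ge T^{1/2}e^{\vartheta n}\qquad\text{for all }n\ge4 .
\end{equation}

Let $C_*$ exceed the constants in \eqref{base} and in the first term of \eqref{recM}. Let $c_*>0$ be smaller than those in \eqref{base} and in the first term of \eqref{recS}. We claim that for all integers $n\ge3$
\begin{equation}\label{claim}
M_n\le\overline M_n:=C_*e^{\eta n}\Phi_n,\qquad S_n\ge c_*e^{-\eta n}\Phi_n .
\end{equation}
For $n\le n_0$ this follows from \eqref{base}. Let $n>n_0$ and assume it for smaller indices. By convexity,
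\[
M_{n-1/2}\le\Big(\frac{\Phi_{n-1}}{\Phi_n}\Big)^{1/2}\max(M_n,\overline M_n),\qquad w_nM_{n-5/4}\le\Big(\frac{\Phi_{n-2}}{\Phi_{n-1}}\Big)^{1/4}\overline M_n .
\]
Hence \eqref{ratio} gives
\[
\mcE_n\le CT^{-1/8}e^{-\vartheta n/8}\max(M_n,\overline M_n).
\]
Now \eqref{recM} reads $M_n\le e^{-\eta/2}\overline M_n+CT^{-1/8}\max(M_n,\overline M_n)$. As $M_n$ is finite, $M_n\le\overline M_n$ once $T$ is large. Then $\mcE_n\le CT^{-1/8}e^{-\eta n}\Phi_n$, because $2\eta\le\vartheta/8$. So \eqref{recS} gives
\[
S_n\ge\big(c_*e^{\eta/2}-CT^{-1/8}\big)e^{-\eta n}\Phi_n\ge c_*e^{-\eta n}\Phi_n .
\]
The conditions on $T$ do not depend on $n$, so \eqref{claim} is proved.

\smallskip\noindent\textbf{Step 6:} From moments to decay.

Fix $T$. Since $\Phi_n\ge w_n\Phi_{n-1}$ and $\ln w_n=Dn+o(n)$, \eqref{claim} gives $S_n\ge e^{Dn^2/2-o(n^2)}$. Let $\Theta(\xi)=\sup_{s\ge e^\xi}|F(s)|_0$. By the definition of $S_n$, it follows that
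\[
\int_{\ln T}^\infty e^{n\xi}\Theta(\xi)\,d\xi\ge e^{Dn^2/2-o(n^2)} .
\]
We finish with a standard Tauberian argument. Let $0<\varepsilon<D$. By Theorem \ref{T1}(c), $\Theta(\xi)\le C_{D'}e^{-\xi^2/2D'}$ for every $D'>D$. Taking $D'$ close to $D$, we see that the range $|\xi-Dn|\ge\varepsilon n$ contributes $O(e^{(D/2-c_\varepsilon)n^2})$ with $c_\varepsilon>0$. Since $\Theta$ is nonincreasing, the remaining range gives
\[
2\varepsilon n\,e^{(D+\varepsilon)n^2}\,\Theta\big((D-\varepsilon)n\big)\ge e^{Dn^2/2-o(n^2)} .
\]
Therefore $\liminf_{\xi\to\infty}\xi^{-2}\ln\Theta(\xi)\ge-(D/2+\varepsilon)/(D-\varepsilon)^2$. Letting $\varepsilon\to0$ gives the limit for $F$.

By \eqref{Rcrude} and Lemma \ref{interp}, $|F(t)|_0\lesssim t\,(\sup_{s\ge t/c_\gamma}\|J(s)\|_\infty)^{1-\varepsilon}$. With the upper bound of Theorem \ref{T1}(c), which absorbs the factor $t$, this gives the limit for $J$. Conversely, $J$ is a combination of first derivatives of $F$. So Lemma \ref{interp} transfers the lower bound from $J$ to $F$ in every cone allowed by Theorem \ref{T1}.
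\end{proof}

\section{Derivatives of the Fields and the Translated Distributions}\label{sec:deriv}

We now prove Lemma \ref{disp}. The first three steps adapt to \eqref{RVM} the Vlasov-Poisson argument of \cite{Pankavich,Schaeffer}. They use a logarithmic gradient estimate as in \cite{GS2} and a dispersion estimate as in \cite{BD}.

\begin{proof}[Proof of Lemma \ref{disp}]
\textbf{Step 1:} Supports.

We may assume $\sigma<2$ in \eqref{A}. Put $\eta=3\sigma-5\in(0,1)$, and fix $\gamma_0$ between $\max_\Sigma|q|$ and $\gamma$. Let $(X,V)$ be the position and velocity along a characteristic in the support. Then $|V|\le\gamma_0$ for large $t$, and $|\frac d{dt}(X-tV)|\le Ct\mcK_0$. So \eqref{supp} holds with $R(t)\lesssim t^{2-\sigma}$. The $u^\alpha$ are bounded, and the largest measure $\mcV(t)$ of the sets $\supp u^\alpha(t,x,\cdot)$ satisfies
\[
\mcV(t)\lesssim(R/t)^3\lesssim t^{-2-\eta}.
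\]
The field solves $(\partial_t^2-\Delta)F=(-\nabla\rho-\partial_tj,\nabla\times j)$. Apply Kirchhoff's formula from a fixed large time. The data at that time have compact support, so they do not contribute at $(t,x)\in\Omega$ once $t$ is large. Hence $F=\mcR J$ there.

\smallskip\noindent\textbf{Step 2:} First derivatives.

Let $\mcK_1(t)=|\nabla_{t,x}F(t)|_0$ and $\mcN(t)=t+\max_\alpha\sup_{s\le t}\|u^\alpha(s)\|_{C^1}$. By \eqref{VG}, $|\partial_tu^\alpha|\lesssim\mcN$ as well. Formula \eqref{grad} with $d=1/\mcN(t)$ involves $F$ only on the support of the plasma, and it gives
\begin{equation}\label{K1}
\mcK_1(t)\lesssim\{\mcV\}^*\big(\ln\mcN(t)+t^2\{\mcK_1\}^*\big).
\end{equation}
Since $t^2\mcV\to0$, the last term can be absorbed after taking the supremum of $s^{2+\eta}\mcK_1(s)$ over $s\le t$. Thus $\mcK_1\lesssim t^{-2-\eta}\ln\mcN$.

Let $(\Delta X,\Delta V)$ be the difference of two characteristics of one species in the support, or a solution of the linearized system along one of them. The sections of $\Omega$ are convex, so for large times
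\begin{equation}\label{jacobi}
\Delta\dot X=\Delta V,\qquad|\Delta\dot V|\le C\big(\mcK_1|\Delta X|+\mcK_0|\Delta V|\big).
\end{equation}
The logarithmic derivative of $|\Delta X|/s+|\Delta V|$ is then at most $2/s+C(s\mcK_1+\mcK_0)$ in absolute value. As $f^\alpha$ is constant along characteristics,
\[
\ln\mcN(t)\lesssim\ln t+\int_{t_1}^ts^{-1-\eta}\ln\mcN(s)\,ds
\]
for a fixed large $t_1$. Gr\"onwall's inequality gives $\ln\mcN\lesssim\ln t$. Hence $s\mcK_1+\mcK_0$ is integrable.

\smallskip\noindent\textbf{Step 3:} Dispersion.

Increase $t_1$ until $C\int_{t_1}^\infty(s\mcK_1+\mcK_0)\,ds\le\frac1{16}$, with $C$ from \eqref{jacobi}. Take two characteristics in the support with $\Delta X(t)=0$, and let $Q=\sup_{[t_1,t]}(|\Delta X(s)|+s|\Delta V(s)|)$. Then $\int_{t_1}^ts|\Delta\dot V|\,ds\le Q/16$. So for $t_1\le s\le t$,
\[
s|\Delta V(s)-\Delta V(t)|\le Q/16,\qquad|\Delta X(s)+(t-s)\Delta V(t)|\le Q/16 .
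\]
Hence $Q\le4t|\Delta V(t)|$, and then $|\Delta X(t_1)|\ge(\frac34t-t_1)|\Delta V(t)|$. The left side is bounded, so $|\Delta V(t)|\lesssim t^{-1}$ and $\mcV\lesssim t^{-3}$.

The first formula of Lemma \ref{GSrep} now gives $|F|_0\lesssim t^{-2}$, and \eqref{K1} gives $\mcK_1\lesssim t^{-3}\ln t$. In particular $R\lesssim\ln t$ and $|F|_1\lesssim t^{-2}\ln t$.

\smallskip\noindent\textbf{Step 4:} Higher derivatives.

Lemma \ref{transport}(a) applies with every $\theta\in(0,1]$. With part (b), it gives $|h^\alpha|_1\lesssim t^{0+}$. Let $k\ge2$, and assume that $|h^\alpha|_{k-1}\lesssim t^{0+}$ and $|F|_{k-1}\lesssim t^{-2+}$. Put $Q_k(t)=1+\sup_{t_1\le s\le t}s^2|F(s)|_k$. Lemma \ref{transport}(a) and (b) give $|h^\alpha|_k\lesssim t^{0+}Q_k$. Then \eqref{high} with $d=1$ gives
\[
t^2|F(t)|_k\lesssim t^{0+}+t^{-1+}Q_k(t).
\]
The last term can be absorbed, so $Q_k\lesssim t^{0+}$. This closes the induction.
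\end{proof}

\appendix
\section{External Lemmas}

The first lemma is due to Bogovski\u{\i}.

\begin{lemma}[{\cite[Section III.3]{Galdi}}]\label{bog}
Let $\Gamma\subset\R^3$ be an open ball. There is a linear map $\mathsf B$ from the functions in $C_c^\infty(\Gamma)$ with mean zero to $C_c^\infty(\Gamma;\R^3)$ such that $\nabla\cdot\mathsf Bw=w$ and $\|\mathsf Bw\|_{W^{k+1,p}}\le C_{k,p}\|w\|_{W^{k,p}}$ for $k\in\N_0$ and $1<p<\infty$. In particular $\|\mathsf Bw\|_{C^k}\le C_k\|w\|_{C^k}$.
\end{lemma}

The second is the interpolation inequality $\|w\|_{C^k}\le C\|w\|_{C^0}^{1-k/n}\|w\|_{C^n}^{k/n}$ on the convex set $\Omega\cap\{1\le t\le2\}$, applied after rescaling and with $n$ large.

\begin{lemma}\label{interp}
If $G=\mcO(1)$ in $\Omega$, then $|G(t)|_k\lesssim\big(\sup_{t\le s\le2t}|G(s)|_0\big)^{1-\varepsilon}$ for all $k\in\N_0$ and $0<\varepsilon<1$.
\end{lemma}

\end{document}
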